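\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Frac}{\operatorname{Frac}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{Stable Models of Systems of Forms over Local Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the minimization of systems of forms from discrete valuation rings to excellent local domains of any dimension, in every degree and with the optimal constant. We apply this to henselian domains of dimension $r$ with finite residue field of any characteristic: $s$ quadratic forms in more than $2^{r+1}s$ variables have a nontrivial common zero over every unramified extension of large degree. The number of variables is best possible. For $p$-adic fields this is due to Heath-Brown.
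\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete local domain of dimension $r$ with finite residue field, and let $K$ be its fraction field. The theory of $C_i$ fields \cite{Lang} suggests that $s$ quadratic forms over $K$ should have a nontrivial common zero once there are more than $2^{r+1}s$ variables. For $R=\F_q[[x]]$ this is true \cite{Lang,Gre}. For $p$-adic fields, Heath-Brown \cite{HB} proved it when the residue field has at least $(2s)^s$ elements. In particular there is a zero over every unramified extension of large degree, and this is all that Leep \cite{Lee} needed to determine the $u$-invariants of $p$-adic function fields.

For $r\geq 2$, the literature known to us concerns a single form and small values of $r$. Harbater, Hartmann and Krashen \cite{HHK} and Hu \cite{Hu1} obtained the expected bound for one form when $r=2$ and the residue characteristic is odd. Hu \cite{Hu2} also treats Laurent series fields in three variables. These arguments use patching and the structure theory of one quadratic form, and do not apply to systems.

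Heath-Brown starts from the minimization procedure of Birch and Lewis \cite{BL}. Over a discrete valuation ring, one chooses an integral model whose reduction has no large subspace on which many of the forms vanish. Related procedures were given by Langton \cite{Lan} for vector bundles, by Koll\'ar \cite{Kol} for hypersurfaces, and by Dietmann and Wooley \cite{DW} for systems of cubic forms. Our first result is a minimization theorem over a base of any dimension. The models are torsion-free modules which need not be free; see Section \ref{sec:pairs} for the definitions.

\begin{theorem}\label{thmA}
Let $R$ be an excellent local domain of dimension $r$ with fraction field $K$, and let $\lambda>0$. Every system of $s$ forms of degree $d$ in $n>\lambda d^r s$ variables over $K$ has a $\lambda$-stable model over $R$.
\end{theorem}

No blow-up or extension of $R$ is needed, and the residue field is arbitrary. If $R$ is henselian with finite residue field, write $R_e$ for the finite \'etale local $R$-algebra of degree $e$.

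\begin{theorem}\label{thmB}
Let $R$ be an excellent henselian local domain of dimension $r$ with finite residue field. Let $Q_1,\dots,Q_s$ be quadratic forms over $R$ in $n>2^{r+1}s$ variables. Then for every sufficiently large $e$ they have a common zero in $R_e^n\setminus\{0\}$.
\end{theorem}

This applies for example to $\Z_2[[x_1,\dots,x_{r-1}]]$. The number of variables is optimal in both theorems. We stress two limitations. Unlike the bound of Heath-Brown, our lower bound for $e$ depends on the system, and we do not produce a zero over $K$ itself. Also, Theorem \ref{thmA} does not by itself produce zeros when $d\geq 3$. So the question of whether $\F_q((x_1,\dots,x_r))$ is a $C_{r+1}$ field is not settled here.

Here is the plan. A model is improved by passing to submodules, and the problem is to show that this process stops. Over a discrete valuation ring one can use the valuation of an invariant, which has no direct substitute in higher dimension. Section \ref{sec:pairs} introduces a weighted form of stability, and Section \ref{sec:base} controls it under regular homomorphisms. The tools there are leading terms, the convexity argument of Kempf \cite{Kem}, and Popescu's theorem. In Section \ref{sec:bound} we show by induction that the best modifications of a model have bounded length modulo a generic parameter. An unbounded sequence of them therefore has a limit supported on a curve, and the model is unstable along that curve. This proves Theorem \ref{thmA}. Section \ref{sec:finite} adapts Heath-Brown's count of nonsingular zeros, and Section \ref{sec:zeros} deduces Theorem \ref{thmB}.

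All rings are commutative and noetherian. We write $\ell$ for length, and $\mm$ and $k$ for the maximal ideal and residue field of a local ring $R$.

\section{Pairs and flags}\label{sec:pairs}

Fix an integer $d\geq 1$.

\begin{definition}
A \emph{pair} $S=(M,I,f)$ over a ring $R$ consists of two finitely generated $R$-modules and a homogeneous polynomial law $f:M\to I$ of degree $d$, in the sense of \cite{Rob}. For $z_1,\dots,z_h\in M$ we write
$$f(T_1z_1+\dots+T_hz_h)=\sum_{|\alpha|=d}f_\alpha(z)\,T^\alpha,\qquad f_\alpha(z)\in I.$$
A \emph{subpair} consists of submodules $M'\subset M$ and $I'\subset I$ such that $f_\alpha(z)\in I'$ whenever all the $z_i$ lie in $M'$. We write $S_{R'}$ for the base change to an $R$-algebra $R'$, and $S_\pp$ for the localization at a prime $\pp$.

Suppose that $R$ is a domain with fraction field $K$ and that $f:K^n\to K^s$ is a system of forms of degree $d$. A \emph{model} of $f$ is a pair obtained by restricting $f$ to finitely generated submodules $M\subset K^n$ and $I\subset K^s$, with $M\neq 0$. We do not require that $M$ span $K^n$.
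\end{definition}

For $d=2$, a polynomial law is the same thing as a quadratic map, and the $f_\alpha(z)$ are the values of this map and of its polar form.

\begin{definition}
Let $R$ be local. A subpair is \emph{cofinite} if $M/M'$ and $I/I'$ have finite length. Its \emph{cost} and \emph{gain} are then
$$c=\ell(M/M'),\qquad g=\ell(I/I').$$
We call $S$ \emph{$\lambda$-stable} if $c\geq\lambda g$ for every cofinite subpair.
\end{definition}

Stability can be lost after extending the residue field, so we also need a weighted version.

\begin{definition}
Let $R$ be local. A \emph{flag} in $S$ consists of increasing sequences $(M_a)_{a\geq0}$ and $(I_b)_{b\geq 0}$ of submodules of finite colength, equal to $M$ and $I$ for large indices, such that
\begin{equation}\label{flag}
z_i\in M_{a_i}\ \text{for all } i\quad\Longrightarrow\quad f_\alpha(z)\in I_{\alpha_1a_1+\dots+\alpha_ha_h}.
\end{equation}
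Its cost and gain are $c=\sum_a\ell(M/M_a)$ and $g=\sum_b\ell(I/I_b)$. We call $S$ \emph{$\lambda$-balanced} if $c\geq\lambda g$ for every flag.
\end{definition}

By expanding, it suffices to check \eqref{flag} on generators of the $M_a$.

\begin{lemma}\label{stabbal}
A $d\lambda$-stable pair is $\lambda$-balanced.
\end{lemma}

\begin{proof}
Given a flag, each $(M_a,I_{da})$ is a cofinite subpair. Therefore
$$\sum_a\ell(M/M_a)\geq d\lambda\sum_a\ell(I/I_{da})\geq\lambda\sum_b\ell(I/I_b).\qedhere$$
\end{proof}

\section{Regular base change}\label{sec:base}

Throughout this section $S=(M,I,f)$ is a pair over a local ring $R$. Our goal is Proposition \ref{basechange}. We write $R(X)=R[X]_{\mm R[X]}$.

\begin{lemma}\label{poly}
\begin{enumerate}
\item Let $\nn$ be a maximal ideal of $R[X_1,\dots,X_h]$ lying over $\mm$. If $S$ is $d^h\lambda$-balanced, then its base change to $R[X_1,\dots,X_h]_\nn$ is $\lambda$-balanced.
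\item If $S$ is $\lambda$-balanced, then so is $S_{R(X)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, take a flag in the base change and let $\widetilde M_a\subset M[X]$ and $\widetilde I_b\subset I[X]$ be its preimages. Use the graded lexicographic order on monomials. Let $M_{a,\gamma}\subset M$ be the module of coefficients of $X^\gamma$ in those elements of $\widetilde M_a$ which involve no larger monomial, and define $I_{b,\gamma}$ likewise. These modules increase with each coordinate of $\gamma$. Taking the coefficient of $X^{d\gamma}$ in \eqref{flag} shows that $(M_{a,\gamma})_a$ and $(I_{b,d\gamma})_b$ form a flag in $S$ for every $\gamma$.

In case (1), let $\delta$ be the degree over $k$ of the residue field at $\nn$. The cost and gain of the given flag satisfy
$$\delta c=\sum_{a,\gamma}\ell(M/M_{a,\gamma})\geq d^h\lambda\sum_{b,\gamma}\ell(I/I_{b,d\gamma})\geq\lambda\sum_{b,\gamma}\ell(I/I_{b,\gamma})=\delta\lambda g.$$

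In case (2) there is one variable, and the modules $M_{a,\gamma}$ and $I_{b,\gamma}$ are independent of $\gamma$ for large $\gamma$. Let $N$ be a finitely generated $R[X]$-module killed by a power of $\mm$, filtered by degree with respect to a finite set of generators. Then
$$\ell_R(N_{\leq\gamma})=\gamma\,\ell_{R(X)}(N\otimes_{R[X]} R(X))+O(1),$$
by d\'evissage to $k[X]$ and its quotients. Apply this to $M[X]/\widetilde M_a$ and $I[X]/\widetilde I_b$. It shows that for large $\gamma$ our flag in $S$ has the same cost and gain as the given flag.
\end{proof}

The next proof is Kempf's argument \cite{Kem} for the rationality of an optimal destabilizing subgroup, carried out for modules of finite length.

\begin{lemma}\label{etale}
Let $R\to R'$ be an essentially \'etale local homomorphism. If $S$ is $\lambda$-balanced, then so is $S_{R'}$.
\end{lemma}

\begin{proof}
Suppose that $S_{R'}$ has a flag with $c<\lambda g$. Dividing by a large power of $\mm$, we may assume that $R$ is artinian. Then $R'$ is finite \'etale, and after enlarging it we may assume that it is Galois over $R$. For the rest of the proof $M$ and $I$ denote the modules over $R'$.

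We allow flags indexed by real numbers. Such a flag is given by composition series $(M^i)$ and $(I^j)$ together with weights $0\leq w_1\leq\dots\leq w_{\ell(M)}$ and $0\leq v_1\leq\dots\leq v_{\ell(I)}$. We put $M_a=M^i$, where $i$ is the number of weights $w$ that are at most $a$, define $I_b$ likewise, and require \eqref{flag}. The cost is $\sum w_i$ and the gain is $\sum v_j$. For integer weights this is the previous notion.

For fixed composition series, \eqref{flag} amounts to a set of inequalities of the form $v_j\leq w_{i_1}+\dots+w_{i_d}$. There are only finitely many such sets. So the possible weights form a finite union of closed rational polyhedral cones, and the function
$$E=\sum_i(w_i^2+w_i)+\sum_j(v_j^2-\lambda v_j)$$
attains its minimum. Scaling down the weights of the given flag shows that this minimum is negative. Hence a minimizing flag has $c<\lambda g$.

We claim that the minimizing flag is unique. Given two of them, $(M_a,I_b)$ and $(M'_a,I'_b)$, put
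$$M''_a=\sum_{u+u'\leq 2a}M_u\cap M'_{u'},\qquad I''_b=\sum_{u+u'\leq 2b}I_u\cap I'_{u'}.$$
This satisfies \eqref{flag}, as one checks on generators. Let $n(u,u')$ be the length of
$$(M_u\cap M'_{u'})\big/\big(M_{<u}\cap M'_{u'}+M_u\cap M'_{<u'}\big).$$
Summing $n(u,u')$ over one variable gives the multiplicities of the weights of the two filtrations. Two chains in a modular lattice generate a distributive lattice \cite[Chapter III]{Bir}. So if we add up the modules $M_u\cap M'_{u'}$ in order of increasing $u+u'$, each one increases the length by $n(u,u')$. The weights of $(M''_a)$ are therefore the numbers $(u+u')/2$, with multiplicities $n(u,u')$. The same holds for $I$. By strict convexity, the new flag has a smaller value of $E$ unless all these multiplicities vanish for $u\neq u'$. In that case the two flags are equal, which proves the claim.

The minimizing flag is thus Galois invariant. It descends to a real flag in $S$ with $c<\lambda g$. Move its weights to a nearby rational point of their cone and clear denominators. The result is a flag in $S$ with $c<\lambda g$, a contradiction.
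\end{proof}

We will use Popescu's theorem \cite{Pop}: a regular homomorphism of noetherian rings is a filtered colimit of smooth homomorphisms. The following lemma keeps track of the dimension of the closed fiber.

\begin{lemma}\label{descent}
Let $R\to D$ be a regular local homomorphism with $\dim D/\mm D=h$. Given a flag in $S_D$, there is an essentially smooth local homomorphism $R\to D'$ with $\dim D'/\mm D'=h$, and a flag in $S_{D'}$ with the same cost and gain.
\end{lemma}

\begin{proof}
Write $D=\varinjlim D_i$, with the $D_i$ local and essentially smooth over $R$ and all maps local. Choose $x_1,\dots,x_h\in D$ lifting a regular system of parameters of $D/\mm D$. We may assume that they come from compatible elements of the $D_i$. They are then part of a regular system of parameters of $D_i/\mm D_i$. So $\eta_i=(\mm,x_1,\dots,x_h)D_i$ is prime, and the closed fiber of $(D_i)_{\eta_i}$ has dimension $h$. Put $E_i=D_i/\eta_i$.

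By the fiber criterion for flatness, the $x_j$ make $D_i$ and $D$ flat over $P=R[X_1,\dots,X_h]$. Viewing $k$ as $P/(\mm,X)$, we have $E_i=D_i\otimes_Pk$, and $D\otimes_Pk$ is the residue field of $D$. It follows that $\operatorname{Tor}_1^{D_i}(E_i,D_{i'})=0$ for $i'\geq i$, and that
$$\operatorname{Ext}^1_{D_i}(E_i,N)=\operatorname{Ext}^1_P(k,N)$$
for every $D_i$-module $N$. The same statements hold for $D$. The right side commutes with filtered colimits in $N$. By induction on $l$, every $D$-module of length $l$ is therefore the base change of a $D_i$-module filtered by $l$ copies of $E_i$, for large $i$. The localization of this module at $\eta_i$ again has length $l$.

Apply this to the finitely many nonzero quotients $M_D/M_a$ and $I_D/I_b$. For large $i$ the quotient maps descend to $D_i$, and they are surjective there by Nakayama's lemma. Their kernels generate the corresponding kernels at all later stages. The inclusions among these kernels, and condition \eqref{flag} on generators, say that finitely many elements vanish in the quotients. This holds in the colimit, hence for large $i$. We take $D'=(D_i)_{\eta_i}$.
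\end{proof}

\begin{prop}\label{basechange}
Let $R\to D$ be a regular local homomorphism with $\dim D/\mm D=h$. If $S$ is $d^h\lambda$-balanced, then $S_D$ is $\lambda$-balanced.
\end{prop}

\begin{proof}
By Lemma \ref{descent} we may assume that $D$ is essentially smooth. It is then essentially \'etale over some $R[X_1,\dots,X_N]_\nn$, where $\nn$ lies over $\mm$ and has height $h$ in the fiber. Renumber the variables so that $X_{h+1},\dots,X_N$ give a transcendence basis over $k$ of the residue field at $\nn$. Then $R[X]_\nn$ is the localization of $R(X_{h+1})\cdots(X_N)[X_1,\dots,X_h]$ at a closed point of the closed fiber. Now apply Lemma \ref{poly}(2), Lemma \ref{poly}(1) and Lemma \ref{etale}, in that order.
\end{proof}

\section{Existence of stable models}\label{sec:bound}

In this section $R$ is an excellent local ring.

\begin{definition}
Let $j\geq0$. A pair $S$ over $R$ satisfies \emph{condition $H(j,\lambda)$} if, for every prime $\pp$ with $i=\dim R/\pp>j$, the pair $S_\pp$ is $d^{i-1}\lambda$-balanced.
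\end{definition}

We need two constructions. For the first, suppose that $\dim R\geq1$, choose generators $y_1,\dots,y_N$ of $\mm$, and put
$$R^+=R(t_1)\cdots(t_N),\qquad x=t_1y_1+\dots+t_Ny_N,\qquad \overline R=R^+/(x).$$
For a prime $\pp\neq\mm$, the prime $\pp R^+$ does not contain $x$. So $\dim \overline R/\pp \overline R=\dim R/\pp-1$, and in particular $\dim\overline R=\dim R-1$. Both $R^+$ and $\overline R$ are excellent.

For the second, let $\UU$ be a nonprincipal ultrafilter on the positive integers, and let $A_\nu$ be finite \'etale local $R$-algebras. Put
\begin{equation}\label{cata}
R^\sharp=\varprojlim_N\ \prod\nolimits_\UU A_\nu/\mm^NA_\nu.
\end{equation}
This is a cataproduct in the terminology of Schoutens \cite{Sch}. It is a complete noetherian local ring with maximal ideal $\mm R^\sharp$, and $R^\sharp/\mm^NR^\sharp$ is the $N$th ultraproduct above. That ultraproduct is flat over $R/\mm^N$, so $R^\sharp$ is flat over $R$. Its residue field is separable over $k$. Andr\'e's theorem \cite{And} says that a flat local homomorphism with excellent source and geometrically regular closed fiber is regular. Hence $R\to R^\sharp$ is regular.

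\begin{lemma}\label{Hchange}
Suppose that $S$ satisfies $H(j,\lambda)$. Then so do $S_{R^+}$ and $S_{R^\sharp}$, and $S_{\overline R}$ satisfies $H(\max(j-1,0),d\lambda)$.
\end{lemma}

\begin{proof}
Let $R'$ be one of the three rings, let $\qq\subset R'$ be a prime with $i=\dim R'/\qq\geq1$, and let $\pp$ be its preimage in $R$. Since $\mm R'$ is maximal, $\pp\neq\mm$. The map $R_\pp\to R'_\qq$ is regular; for $R'=\overline R$ this holds because some $y_l$ is a unit in $R_\pp$. Let $h$ be the dimension of its closed fiber. Then $h+i\leq\dim R'/\pp R'$. So $\dim R/\pp\geq h+i$ in the first two cases, and $\dim R/\pp\geq h+i+1$ in the third. Now apply Proposition \ref{basechange}.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{bounded}
Suppose that $S$ satisfies $H(0,\lambda)$, and let $0<\mu<\lambda$. Then $\mu g-c$ is bounded above on the cofinite subpairs of $S$.
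\end{prop}

\begin{proof}
We use induction on $\dim R$. In dimension zero all lengths are bounded. Otherwise, cofinite subpairs extend to $R^+$ with the same cost and gain, so we may replace $R$ by $R^+$. By Lemma \ref{Hchange}, $S$ still satisfies $H(0,\lambda)$, and we now have $x\in\mm$ such that $R/(x)$ has smaller dimension and $S_{R/(x)}$ satisfies $H(0,d\lambda)$.

\emph{Step 1: a bound modulo $x$.} Call $\mu g-c$ the value of a cofinite subpair. Call the subpair extremal if no larger subpair has a larger value. Every cofinite subpair lies in an extremal one whose value is at least as large. Let $(M',I')$ be extremal, and put
$$\bar c=\ell\big(M/(M'+xM)\big),\qquad \bar g=\ell\big(I/(I'+xI)\big).$$
By homogeneity, $(M':x)$ and $(I':x^d)$ form a larger subpair. The kernel and cokernel of an endomorphism of a module of finite length have the same length. So the cost of this larger subpair is $c-\bar c$, and its gain is $g-\ell(I/(I'+x^dI))\geq g-d\bar g$. Extremality gives $\bar c\leq d\mu\bar g$.

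Fix $\mu<\mu'<\lambda$. By induction $d\mu'\bar g-\bar c$ is bounded above, and hence so is $d(\mu'-\mu)\bar g$. We conclude that there is a constant $C$ with $\bar c,\bar g\leq C$ for all extremal subpairs.

\emph{Step 2: passage to a limit.} Suppose that the values are unbounded. Then there are extremal subpairs $(M_\nu,I_\nu)$ with $g_\nu\to\infty$ and $c_\nu\leq\mu g_\nu$. Let $\phi_\nu(t)$ and $\psi_\nu(t)$ be the lengths of the $t$th graded pieces of $M/M_\nu$ and $I/I_\nu$ for the $x$-adic filtrations. These functions of $t\geq0$ are nonincreasing and bounded by $C$, and their sums are $c_\nu$ and $g_\nu$.

Fix a large integer $A$ and put $\theta_\nu=\lceil g_\nu/A\rceil$, so that $\theta_\nu\to\infty$ and $g_\nu/\theta_\nu\to A$. By homogeneity, the modules
$$M_{\nu,a}=(M_\nu:x^{a\theta_\nu}),\qquad I_{\nu,b}=(I_\nu:x^{b\theta_\nu})$$
form a flag for each $\nu$. They equal $M$ and $I$ once $a\theta_\nu\geq c_\nu$ and $b\theta_\nu\geq g_\nu$, hence for all indices beyond a bound independent of $\nu$.

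Form $R^\sharp$ with all $A_\nu=R$, and let $(M^\sharp,I^\sharp)$ be the base change of $S$. Then $M^\sharp/\mm^NM^\sharp$ is the ultrapower of $M/\mm^NM$, and $f$ is computed on it term by term. Let $M^\sharp_a\subset M^\sharp$ be the inverse limit over $N$ of the ultraproducts of the images of the $M_{\nu,a}$ in $M/\mm^NM$. Define $I^\sharp_b$ likewise. These submodules satisfy \eqref{flag}, since they do so modulo every $\mm^N$.

The transition maps are surjective, so the image of $M^\sharp_a$ modulo $\mm^N$ is the $N$th ultraproduct. The modules $M/(M_{\nu,a}+x^tM)$ have length at most $Ct$, so they are killed by $\mm^{Ct}$. Using Nakayama's lemma and $M/M_{\nu,a}\cong x^{a\theta_\nu}(M/M_\nu)$, we get
\begin{equation}\label{limlength}
\ell\big(M^\sharp/(M^\sharp_a+x^tM^\sharp)\big)=\lim_\UU\ \sum_{0\leq\tau<t}\phi_\nu(a\theta_\nu+\tau).
\end{equation}
The same formula holds for $I^\sharp_b$ and $\psi_\nu$.

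\emph{Step 3: the contradiction.} Let $N$ be a finitely generated $R^\sharp$-module such that $N/xN$ has finite length. Then $\dim N\leq1$, and the associativity formula for multiplicities reads
$$\chi(N):=\lim_{t\to\infty}\ell(x^tN/x^{t+1}N)=\sum_\qq\ell(N_\qq)\,\ell\big(R^\sharp/(\qq,x)\big).$$
Here $\qq$ runs over the primes with $\dim R^\sharp/\qq=1$ and $x\notin\qq$. At each such prime, $(M_a^\sharp,I_b^\sharp)$ localizes to a flag in a $\lambda$-balanced pair, by Lemma \ref{Hchange}. Therefore
$$\sum_a\chi(M^\sharp/M^\sharp_a)\geq\lambda\sum_b\chi(I^\sharp/I^\sharp_b).$$
On the other hand, \eqref{limlength}, monotonicity, and $\theta_\nu\to\infty$ give
\begin{align*}
\sum_a\chi(M^\sharp/M^\sharp_a)&\leq\lim_\UU\sum_{a\geq0}\phi_\nu(a\theta_\nu)\leq C+\lim_\UU \frac{c_\nu}{\theta_\nu}\leq C+\mu A,\\
\sum_b\chi(I^\sharp/I^\sharp_b)&\geq\lim_\UU\sum_{b\geq0}\psi_\nu\big((b+1)\theta_\nu\big)\geq\lim_\UU\frac{g_\nu}{\theta_\nu}-C=A-C.
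\end{align*}
So $C+\mu A\geq\lambda(A-C)$. Since $C$ does not depend on $A$ and $\mu<\lambda$, this fails for large $A$.
\end{proof}

We next treat modifications with support of higher dimension. For $0\leq j\leq\dim R$ and a finitely generated module $N$ of dimension at most $j$, define $e_j(N)$ recursively by $e_0=\ell$ and
$$e_j(N)=e_{j-1}(N^+/xN^+)-e_{j-1}(0:_{N^+}x),\qquad N^+=N\otimes_RR^+.$$
The terms on the right are computed over $\overline R$. By induction and the snake lemma, $e_j$ is additive, and $e_j(R/\pp)$ is a positive integer if $\dim R/\pp=j$ and zero if $\dim R/\pp<j$. Thus
\begin{equation}\label{assoc}
e_j(N)=\sum_{\dim R/\pp=j}\ell(N_\pp)\,e_j(R/\pp).
\end{equation}

\begin{corollary}\label{boundedj}
Suppose that $S$ satisfies $H(j,\lambda)$, and let $0<\mu<\lambda$. Then
$$d^j\mu\, e_j(I/I')-e_j(M/M')$$
is bounded above on the subpairs whose quotients have dimension at most $j$.
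\end{corollary}

\begin{proof}
The case $j=0$ is Proposition \ref{bounded}, so let $j\geq1$. By homogeneity, the saturations $(M':\mm^\infty)$ and $(I':\mm^\infty)$ again form a subpair, and the values of $e_j$ are unchanged. We may therefore assume that $\mm$ is not associated to either quotient $N$. Then $x$ is a nonzerodivisor on $N^+$, so $e_j(N)=e_{j-1}(N^+/xN^+)$. The images of $M'$ and $I'$ generate a subpair of $S_{\overline R}$ with quotients $N^+/xN^+$. Since $S_{\overline R}$ satisfies $H(j-1,d\lambda)$, we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose rational numbers $\lambda<\lambda_0<\dots<\lambda_{r+1}$ with $n>\lambda_rd^rs$. Start from the model with $M=R^n$ and $I=\delta^{-1}R^s$, where $\delta$ is a common denominator of the coefficients. We modify it for $j=r,r-1,\dots,0$ in turn. After step $j$, the pair $S_\pp$ will be $d^i\lambda_i$-stable whenever $i=\dim R/\pp\geq j$.

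At the start of step $j$, condition $H(j,\lambda_{j+1})$ holds by Lemma \ref{stabbal}; for $j=r$ it is empty. By Corollary \ref{boundedj}, the function
$$d^j\lambda_j\,e_j(I/I')-e_j(M/M')$$
is bounded above on subpairs with quotients of dimension at most $j$. Its values form a discrete set, so we can replace $S$ by a subpair attaining the maximum. This does not change $S_\pp$ when $\dim R/\pp>j$.

Suppose that $\dim R/\pp=j$ and that the new $S_\pp$ has a cofinite subpair with $c<d^j\lambda_jg$. Its preimage in $S$ is a subpair whose quotients have no associated prime other than $\pp$. By \eqref{assoc} and additivity, it gives a larger value of our function. This is impossible, so $S_\pp$ is $d^j\lambda_j$-stable.

After step $0$ the pair is $\lambda$-stable, and it remains to check that $M\neq0$. At step $r$, the maximum is nonnegative, while a subpair with $M'=0$ has value at most $e_r(R)(d^r\lambda_rs-n)<0$. The later steps do not change $M\otimes_R K$.
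\end{proof}

\begin{remark}
The factor $d^r$ is optimal. If $(M,I)$ is $\lambda$-stable, then the subpairs $(\mm^tM,\mm^{dt}I)$ with $t\to\infty$ show that $\operatorname{rank}M\geq\lambda d^r\operatorname{rank}I$. Every model of a single anisotropic form has $\operatorname{rank}I=1$. So such a form has no $\lambda$-stable model when $n<\lambda d^r$.
\end{remark}

\section{Nonsingular zeros over finite fields}\label{sec:finite}

From now on $d=2$. The method of this section is that of Heath-Brown \cite[\S\S 2--3]{HB}. His hypothesis is tied to the ratio of the number of variables to the number of forms, so we give a proof of the version that we need.

Let $Q_1,\dots,Q_\sigma$ be quadratic forms on a vector space $V$ of dimension $m\geq1$ over a field $\kappa$. For $b\in\kappa^\sigma$ put $Q_b=\sum b_iQ_i$, and let $B_b$ be the polar form of $Q_b$.

\begin{hypothesis}\label{hyp}
A number $\lambda>2$ is given such that, for every subspace $N\subset V$ of codimension $u$, the space of $b\in\kappa^\sigma$ with $Q_b|_N=0$ has dimension at most $u/\lambda$.
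\end{hypothesis}

In this section $\kappa=\F_q$, Hypothesis \ref{hyp} holds, and implied constants depend only on $m$ and $\sigma$. For a subspace $N$, let $N_b$ be the radical of $B_b|_N$. For $a\in\F_q^\sigma$ put
$$A_a=\{b: B_b|_{V_a}=0\},\qquad V_a^0=\{z\in V_a: Q_b(z)=0\text{ for all }b\in A_a\}.$$
The forms $Q_b$ with $b\in A_a$ are additive on $V_a$, so $V_a^0$ is a subspace. It equals $V_a$ in odd characteristic.

\begin{lemma}\label{count}
\begin{enumerate}
\item Fix a subspace $N$. There are $O(q^{v/\lambda})$ vectors $b$ such that $N_b$ has codimension $v$ in $V$ and $Q_b|_{N_b}=0$.
\item There are $O(q^{u/\lambda})$ vectors $a$ such that $V_a^0$ has codimension $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix a basis of $N$. For each $b$, some subset of this basis spans a complement $U$ of $N_b$, and $B_b|_U$ is nondegenerate. There are at most $2^m$ choices, so we fix $U$. Let $W$ be the span of the other basis vectors.

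On the open subset of $\mathbb{A}^\sigma$ where $B_b|_U$ is nondegenerate, let $\pi_b(w)$ be the unique vector in $w+U$ that is orthogonal to $U$, for $w\in W$. The condition $Q_b\circ\pi_b=0$ defines a closed subscheme $Y$ of this open subset, by equations of bounded degree. A vector $b$ that we are counting has $\pi_b(W)=N_b$, so it lies on $Y$.

At such a point, the variation of $\pi_b$ does not contribute to the differential of $Q_b\circ\pi_b$, because $B_b(N_b,N)=0$. The tangent space to $Y$ at $b$ is therefore $\{b':Q_{b'}|_{N_b}=0\}$. It has dimension at most $v/\lambda$, so $b$ lies on a component of $Y$ of dimension at most $v/\lambda$. By B\'ezout's theorem, the components of $Y$ have total degree $O(1)$. An affine variety of dimension $j$ and degree $\delta$ has at most $\delta q^j$ points over $\F_q$, and (1) follows.

For (2), take $N=V$ and use instead the condition that $B_a$ vanish on $\pi_a(W)$. The tangent space at $a$ is then $A_a$. The forms in $A_a$ vanish on $V_a^0$, so $\dim A_a\leq u/\lambda$.
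\end{proof}

\begin{prop}\label{smoothzero}
There is a number $q_0(m,\sigma,\lambda)$ such that for $q\geq q_0$ the forms have a nonzero common zero in $V$ at which their Jacobian matrix has rank $\sigma$.
\end{prop}

\begin{proof}
We may assume $\sigma\geq1$. Let $Z\subset V$ be the set of common zeros, and let $\psi$ be a nontrivial additive character of $\F_q$. For a subspace $N$ of codimension $u$,
$$\#(Z\cap N)=q^{-\sigma}\sum_bG_b,\qquad G_b=\sum_{z\in N}\psi(Q_b(z)).$$
Expanding the square gives $|G_b|^2=\#N\cdot\sum_{w\in N_b}\psi(Q_b(w))$. The function $\psi\circ Q_b$ is a character of $N_b$, and it is trivial only if $Q_b|_{N_b}=0$. So $G_b=0$ unless $Q_b|_{N_b}=0$. In that case $|G_b|=q^{m-(u+v)/2}$, where $v\geq u$ is the codimension of $N_b$. Since $\lambda>2$, Lemma \ref{count}(1) gives
\begin{equation}\label{ZN}
\#(Z\cap N)\ll q^{-\sigma}\sum_{v=u}^m q^{v/\lambda+m-(u+v)/2}\ll q^{m-\sigma-u+u/\lambda}.
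\end{equation}
When $N=V$, only $b=0$ contributes with $v=0$, by Hypothesis \ref{hyp}. So
$$\#Z=q^{m-\sigma}\big(1+O(q^{1/\lambda-1/2})\big).$$

A singular point of $Z$ lies in $V_a$ for some $a\neq0$, and hence in $V^0_a$. Since $a\in A_a$, the subspace $V_a^0$ has positive codimension. By \eqref{ZN} and Lemma \ref{count}(2), the number of singular points is
$$\ll q^{m-\sigma}\sum_{u=1}^m q^{-u+2u/\lambda}\ll q^{m-\sigma}q^{2/\lambda-1}.$$
This is less than $\#Z$ for large $q$. As the origin is singular, the result follows.
\end{proof}

\section{Zeros of systems of quadratic forms}\label{sec:zeros}

\begin{lemma}\label{pseudofinite}
Let $R$ be a complete local domain of dimension $r$ whose residue field $\kappa$ is an infinite ultraproduct of finite fields. Then every system $f$ of $s$ quadratic forms in $n>2^{r+1}s$ variables over $R$ has a zero in $R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
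Choose $\lambda>2$ with $n>\lambda2^rs$. By Theorem \ref{thmA} there is a $\lambda$-stable model $(M,I)$. Let $z_1,\dots,z_m$ and $y_1,\dots,y_\sigma$ be minimal sets of generators of $M$ and $I$. Expanding the coefficients $f_\alpha(z)$ in terms of the $y_j$, we can write
$$f(T_1z_1+\dots+T_mz_m)=\sum_{j=1}^\sigma Q_j(T)\,y_j$$
with quadratic forms $Q_j$ over $R$.

Their reductions satisfy Hypothesis \ref{hyp} on $V=M/\mm M$. Indeed, let $N\subset V$ be a subspace, and let $A$ be the space of functionals on $I/\mm I$ that kill $f(N)$. The preimages of $N$ and $A^\perp$ form a subpair with cost $\operatorname{codim}N$ and gain $\dim A$.

For fixed $m$, $\sigma$ and $\lambda$, both Hypothesis \ref{hyp} and the conclusion of Proposition \ref{smoothzero} are first order conditions on the coefficients. By \L o\'s's theorem, the reductions have a nonzero nonsingular common zero over $\kappa$. Hensel's lemma lifts it to a common zero $(t_i)\in R^m$ of the $Q_j$. Then $z=\sum t_iz_i$ satisfies $f(z)=0$, and $z\neq0$ because $z\notin\mm M$. Finally we clear denominators.
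\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The normalization $\widetilde R$ is finite over $R$, and it is local because $R$ is henselian. The ring $\widetilde R\otimes_RR_e$ is a product of copies of some $\widetilde R_{e'}$, where $e'\to\infty$ with $e$. A nontrivial zero over one factor gives one over $R_e$, after multiplication by a nonzero element of the conductor. We may therefore assume that $R$ is normal.

Suppose that there is no nontrivial zero over $R_{e_\nu}$ for some sequence $e_\nu\to\infty$. Form the ring $R^\sharp$ of \eqref{cata} with $A_\nu=R_{e_\nu}$. Since $R\to R^\sharp$ is regular, $R^\sharp$ is a normal local ring, hence a domain. It is complete of dimension $r$, and its residue field is an infinite ultraproduct of finite fields. By Lemma \ref{pseudofinite}, the forms have a common zero $z\neq 0$ over $R^\sharp$. Choose $N$ such that $z\not\equiv0\pmod{\mm^N}$.

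By Popescu's theorem, $z$ comes from a common zero $z'$ over a smooth $R$-algebra $D$ mapping to $R^\sharp$. As $D$ is finitely presented, the map $D\to R^\sharp/\mm^NR^\sharp$ is induced by maps $D\to A_\nu/\mm^NA_\nu$, defined for $\UU$-almost all $\nu$. For almost all $\nu$ the image of $z'$ is nonzero. Since $D$ is smooth and $A_\nu$ is henselian, such a map lifts to $D\to A_\nu$. The image of $z'$ is a nontrivial zero over $R_{e_\nu}$, a contradiction.
\end{proof}

\begin{remark}
The number of variables cannot be lowered. Take $R$ normal. By repeatedly dividing by a suitable prime of height one and normalizing, we obtain a valuation on $K$ with value group $\Z^r$ and finite residue field. Let $\pi_1,\dots,\pi_r$ have values forming a basis of $\Z^r$, and let $N$ lift an anisotropic binary form over the residue field. The orthogonal sum of the $2^r$ forms $\pi_1^{\epsilon_1}\cdots\pi_r^{\epsilon_r}N$, with $\epsilon_i\in\{0,1\}$, is anisotropic. By Springer's theorem it remains so over extensions of odd degree. So $s$ copies of it in disjoint sets of variables give a system in $2^{r+1}s$ variables with no nontrivial zero over $R_e$ for any odd $e$.
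\end{remark}

The usual counting argument of Tsen and Lang extends Theorem \ref{thmB} to function fields.

\begin{corollary}\label{functionfields}
Let $R$ be as in Theorem \ref{thmB}, and let $L$ be a finitely generated extension of $K=\Frac R$ of transcendence degree $t$. Then $s$ quadratic forms over $L$ in $n>2^{r+t+1}s$ variables have a nontrivial common zero over $L\otimes_RR_e$ for all sufficiently large $e$.
\end{corollary}

\begin{proof}
Restriction of scalars along a finite extension multiplies $n$ and $s$ by the same number, so we may assume $L=K(Y_1,\dots,Y_t)$. We may also assume that the coefficients lie in $R[Y]$ and have degree at most $\delta$ in each variable. Look for a zero whose entries have degree less than $N$ in each variable. This imposes at most $s(2N+\delta)^t$ quadratic equations on $nN^t$ unknowns, so Theorem \ref{thmB} applies for large $N$.
\end{proof}

In the terminology of \cite{Lee}, taking $e$ odd shows that $L$ has property $\mathcal{A}_{r+t+1}(2)$. There is also a consequence for overconvergent analytic functions.

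\begin{corollary}
Let $F$ be a nonarchimedean local field and $F_e$ its unramified extension of degree $e$. Let $L$ be the fraction field of a dagger affinoid domain of dimension $t$ over $F$. Then $s$ quadratic forms over $L$ in more than $2^{t+2}s$ variables have a nontrivial common zero over $L\otimes_FF_e$ for all sufficiently large $e$.
\end{corollary}

\begin{proof}
By Noether normalization \cite[\S1]{GK}, $L$ is finite over the fraction field of the ring $W$ of overconvergent power series in $T_1,\dots,T_t$. After restricting scalars we may assume that the coefficients lie in $W$. Let $\mathcal{O}$ be the ring of integers of $F$, with uniformizer $\pi$ and normalized valuation $v$. After multiplication by a power of $\pi$, the coefficients lie in
$$R=\Big\{\sum a_\gamma T^\gamma: v(a_\gamma)\geq|\gamma|/j\Big\}\subset W$$
for some integer $j\geq 1$. This domain is finite over $\mathcal{O}[[\pi T_1^j,\dots,\pi T_t^j]]$. So it is complete local of dimension $t+1$, and it has the same residue field as $\mathcal{O}$. Now apply Theorem \ref{thmB}.
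\end{proof}

\begin{remark}
The restriction to quadratic forms comes from Proposition \ref{smoothzero}, whose analogue in higher degree is false. For instance, the square of a nondegenerate quadratic form of large rank vanishes on no subspace of small codimension, yet it has no nonsingular zero. To obtain zeros in all degrees by this method, one would need to allow modifications that are not linear.
\end{remark}

\begin{thebibliography}{HHK}

\bibitem[And]{And} M. Andr\'e, \emph{Localisation de la lissit\'e formelle}, Manuscripta Math. 13 (1974), 297--307.

\bibitem[BL]{BL} B. J. Birch and D. J. Lewis, \emph{Systems of three quadratic forms}, Acta Arith. 10 (1965), 423--442.

\bibitem[Bir]{Bir} G. Birkhoff, \emph{Lattice theory}, third edition, Amer. Math. Soc., 1967.

\bibitem[DW]{DW} R. Dietmann and T. D. Wooley, \emph{Systems of cubic forms: semistability, minimal models and local solubility}, arXiv:2612.43720.

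\bibitem[Gre]{Gre} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES 31 (1966), 59--64.

\bibitem[GK]{GK} E. Grosse-Kl\"onne, \emph{Rigid analytic spaces with overconvergent structure sheaf}, J. Reine Angew. Math. 519 (2000), 73--95.

\bibitem[HHK]{HHK} D. Harbater, J. Hartmann and D. Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. 178 (2009), 231--263.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{Zeros of systems of $\mathfrak{p}$-adic quadratic forms}, Compos. Math. 146 (2010), 271--287.

\bibitem[Hu1]{Hu1} Y. Hu, \emph{Division algebras and quadratic forms over fraction fields of two-dimensional henselian domains}, Algebra Number Theory 7 (2013), 1919--1952.

\bibitem[Hu2]{Hu2} Y. Hu, \emph{The Pythagoras number and the $u$-invariant of Laurent series fields in several variables}, J. Algebra 426 (2015), 243--258.

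\bibitem[Kem]{Kem} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. 3 (1997), 17--27.

\bibitem[Lang]{Lang} S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. 55 (1952), 373--390.

\bibitem[Lan]{Lan} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem[Lee]{Lee} D. B. Leep, \emph{The $u$-invariant of $p$-adic function fields}, J. Reine Angew. Math. 679 (2013), 65--73.

\bibitem[Pop]{Pop} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.

\bibitem[Rob]{Rob} N. Roby, \emph{Lois polynomes et lois formelles en th\'eorie des modules}, Ann. Sci. \'Ecole Norm. Sup. 80 (1963), 213--348.

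\bibitem[Sch]{Sch} H. Schoutens, \emph{The use of ultraproducts in commutative algebra}, Lecture Notes in Math. 1999, Springer, 2010.

\end{thebibliography}

\end{document}
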